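\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Interaction shift of the zero temperature dephasing saturation from elastic magnetic spin disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the value at which the dephasing length $L_\phi$ saturates in a diffusive conductor with elastic magnetic and spin-orbit disorder. Virtual interaction processes shift it away from the non-interacting value. We obtain the shift to first order in the inverse conductance in 1, 2 and 3 dimensions, for any ratio of the two spin scattering rates and any singlet and triplet interaction strength. In a wire, the Coulomb interaction adds to $1/L_\phi$ a term independent of the impurity concentration. In a film with strong spin-orbit scattering we sum the leading logarithms, and the saturated rate is multiplied by the square of the resistance enhancement. At the metal-insulator transition $L_\phi$ is an anomalous power of the magnetic scattering rate.
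\end{abstract}

\maketitle

The dephasing rate $\tau_\phi^{-1}$ sets the size of the interference corrections in a disordered conductor. It is read off the cooperon, which decays over the length $L_\phi=\sqrt{D\tau_\phi}$, $D$ being the Drude diffusion coefficient. Experiments often find that $L_\phi$ stops growing at low temperature $T$ \cite{mo,pie}, although the rate due to Coulomb collisions vanishes as $T\to0$ \cite{aak,aag,vde}. Dilute magnetic impurities are one established cause \cite{pie}. If their spins are frozen, they cut off the cooperon even at $T=0$ \cite{hln}.

Kastrinakis \cite{kas} added the Coulomb interaction to this problem. He retained real collisions, with energy transfer below $T$, and found corrections proportional to $T^{3/2}$ in 1-D and to $T^2$ in 2-D and 3-D. The saturation value is then that of non-interacting electrons. Virtual processes, however, survive at $T=0$. They give cross terms between weak localization and interaction in the conductivity \cite{aag,mgg}. They have also been studied for the spin resonance linewidth \cite{sac}, for D'yakonov-Perel' relaxation \cite{pf}, and for pair breaking in superconducting films \cite{db,sa}. Even without interactions, wave function fluctuations enhance the spin-flip rate \cite{weg,bs}. We know of no calculation of the saturation value which includes all these effects.

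Here we give this calculation, with both kinds of spin disorder present. The general result is eqs. (\ref{L0})--(\ref{J}). Its main consequences are eq. (\ref{film}) for films, eq. (\ref{yS}) for the metal-insulator transition and eq. (\ref{wire}) for wires.

We work in the diffusive regime, with mean free path $l$ and $\hbar=1$. $N_F$ is the density of states per spin, and $g=4\pi N_FD$ is the conductivity in units of $e^2/h$. The magnetic and spin-orbit scattering are isotropic, with rates $\tau_S^{-1}$ and $\tau_{so}^{-1}$. Each bare diffusion mode is proportional to $1/[D(q^2+m^2)+|\omega|]$. The singlet diffuson has $m=0$. For the singlet cooperon, the triplet cooperon and the triplet diffuson we have, respectively \cite{hln,elk},
\begin{equation}
Dm_0^2=\frac{2}{\tau_S},\qquad
Dm_1^2=\frac{2}{3\tau_S}+\frac{4}{3\tau_{so}},\qquad
Dm_d^2=\frac{4}{3\tau_S}+\frac{4}{3\tau_{so}} .
\label{gaps}
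\end{equation}

The screened singlet and triplet interactions, at Matsubara frequency $\omega$, are
\begin{equation}
V(q,\omega)=\frac{F}{2N_F}\,\frac{x+|\omega|}{(1+F)x+|\omega|},\qquad x=D(q^2+m'^2).
\label{V}
\end{equation}
In the singlet channel $m'=0$ and $F=F_\rho=2N_Fv_q$, with $v_q$ the bare Coulomb interaction. In the triplet channel $m'=m_d$ and $F=F_\sigma>-1$, the Landau parameter. We keep $F_\rho$ and $F_\sigma$ to all orders. We also include, to first order, a repulsive Cooper amplitude $\gamma_c\ge0$.

The impurities have one further effect of order $1/g$. The long-wavelength part of their exchange field acts as a static Zeeman field ${\bf b}({\bf r})$ (cf. ref. \cite{ifso}), with
\begin{equation}
\langle b_a({\bf r})b_{a'}({\bf r}')\rangle=\frac{\zeta}{6\pi N_F\tau_S}\,\delta_{aa'}\,\delta({\bf r}-{\bf r}').
\label{bb}
\end{equation}
Here $\zeta$ is the ratio of the forward magnetic scattering probability to its angular average, both including the static exchange enhancement. For point impurities and free electrons $\zeta=1$.

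We define the cooperon as the disorder average of the product of two exact Green functions at $T=0$, with frequencies $0^+$ and $0^-$. Its inverse at momentum $p$ is proportional to $p^2+m^2+\Sigma(p^2)$. The zero at $p^2=-L^{-2}$ gives the decay length, so that to first order
\begin{equation}
L^{-2}=m^2+\Sigma(-m^2).
\label{pole}
\end{equation}
$\Sigma$ has to be evaluated at the pole. Elsewhere it contains the zero-bias anomaly, which diverges in 1-D and 2-D. We write $L_0\equiv L_\phi$ for the singlet cooperon and $L_1$ for the triplet.

The self-energy is derived in Appendix A. It involves
\begin{equation}
G(m)=\int\frac{d^dq}{(2\pi)^d}\frac{1}{q^2+m^2}
=\frac{1}{2m},\quad \frac{1}{2\pi}\ln\frac{1}{ml},\quad -\frac{m}{4\pi}
\qquad (d=1,2,3),
\label{G}
\end{equation}
where a constant of order $1/l$ is omitted in 3-D. The result is
\begin{align}
L_0^{-2}=m_0^2+\frac2g\Big\{&m_0^2\big[4G(m_d)+2\zeta G(m_1)\big]+J(F_\rho;m_0,0,m_0)\nonumber\\
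&+3J(F_\sigma;m_0,m_d,m_1)+J_c(m_0,m_0,0)\Big\},\label{L0}\\
L_1^{-2}=m_1^2+\frac2g\Big\{&\frac{m_0^2}{3}\big[4G(m_d)+2\zeta G(m_0)\big]+J(F_\rho;m_1,0,m_1)+J(F_\sigma;m_1,m_d,m_0)\nonumber\\
&+2J(F_\sigma;m_1,m_d,m_1)+J_c(m_1,m_0,m_d)\Big\},\label{L1}
\end{align}
with
\begin{equation}
\begin{gathered}
J(F;m,m',m'')=\int_0^1\frac{F\,du}{1+Fu}\Big[K\,G(m')+(K+2um^2)\,G(M)\Big],\\
K=m''^2-m'^2-m^2,\qquad M^2=m'^2+Ku+m^2u^2 .
\end{gathered}
\label{J}
\end{equation}
$J_c$ is the term of $J$ linear in $F$, taken at $F=-2\gamma_c$. The arguments $m,m',m''$ refer to the external cooperon, the mode which carries the interaction, and the intermediate mode. In the Coulomb channel $K=0$, and the term $KG(0)$ is absent.

We examine the singlet cooperon in detail. Set
\begin{equation}
r=\frac{m_d^2}{m_0^2}=\frac23\Big(1+\frac{\tau_S}{\tau_{so}}\Big),\qquad
h(u)=\sqrt{r-\tfrac43u+u^2},\qquad h_0=h(0),\quad h_1=h(1).
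\end{equation}
Then $m_d=m_0h_0$ and $m_1=m_0h_1$, and eq. (\ref{L0}) reads
\begin{align}
\frac{1}{m_0^2L_\phi^2}=1+\frac2g\bigg\{&4G(m_d)+2\zeta G(m_1)+\int_0^1\frac{2uF_\rho\,du}{1+F_\rho u}\,G(um_0)\nonumber\\
&+\int_0^1\frac{F_\sigma\,du}{1+F_\sigma u}\Big[(6u-4)G(m_0h)-4G(m_d)\Big]\nonumber\\
&+4\gamma_c\Big[G(m_0)+\int_0^1u\,G(um_0)\,du\Big]\bigg\}.
\label{main}
\end{align}
This holds for constant $F_\rho$. In 2-D and 3-D the screening length is much shorter than $L_\phi$, and we take the limit $F_\rho\to\infty$, which is finite.

In 2-D we put $t=2/(\pi g)$ and $f(F)=1-F^{-1}\ln(1+F)$. Since $r\ge2/3$, the ratio $m_0h/m_d$ lies between $1/\sqrt3$ and 1. Eq. (\ref{main}) then gives
\begin{equation}
\frac{1}{m_0^2L_\phi^2}=1+t\,(1+3\gamma_c)\ln\frac{1}{m_0l}
+t\big[2+\zeta+3f(F_\sigma)-4\ln(1+F_\sigma)\big]\ln\frac{1}{m_dl}+O(t).
\label{2d}
\end{equation}
The triplet interaction enters the bracket as $\int_0^1du\,F_\sigma(3u-4)/(1+F_\sigma u)$. This is positive in the usual case $F_\sigma<0$. All the terms therefore raise the saturated rate, by an amount which depends on $\tau_{so}$ as well as on $\tau_S$.

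For $\tau_{so}\ll\tau_S$ the first logarithm can be summed. At lengths $L$ between $1/m_d$ and $L_\phi$ the triplet modes are frozen. The magnetic disorder then reduces to a single operator, which cannot mix with any other (Appendix A). Its anomalous dimension is the coefficient of the first logarithm in eq. (\ref{2d}). With $\lambda=\ln L$,
\begin{equation}
\frac{d\ln m_0^2}{d\lambda}=t\,(1+3\gamma_c).
\label{rgm}
\end{equation}
The flow of the other couplings, for Coulomb interaction and no triplet modes, is known \cite{fin}. We use eqs. (23) and (26) of ref. \cite{bgm}:
\begin{equation}
\frac{dt}{d\lambda}=t^2\Big(\frac12-\gamma_c\Big),\qquad
\frac{d\gamma_c}{d\lambda}=\frac t2-2\gamma_c^2+O(t\gamma_c).
\label{rgt}
\end{equation}
It follows that $d\ln(m_0^2/t^2)/d\lambda=5t\gamma_c$.

The Cooper amplitude relaxes to $\sqrt t/2+O(t)$ over an interval $\lambda\sim t^{-1/2}$. The transient contributes at most $O(t\ln t)$ to $\int t\gamma_c\,d\lambda$. After it, $5t\gamma_c\,d\lambda\simeq5\,dt/\sqrt t$. We stop the flow at $L\sim L_\phi$ and obtain
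\begin{equation}
\frac{1}{L_\phi^2}=m_*^2\Big(\frac{t_\phi}{t_*}\Big)^2\exp\Big[10\big(\sqrt{t_\phi}-\sqrt{t_*}\big)\Big],
\label{film}
\end{equation}
with relative error $O(t\ln t)$ at fixed $t_\phi/t_*$. Here $m_*$ and $t_*$ are the values of $m_0$ and $t$ at $L=1/m_d$, and $t_\phi$ is the value of $t$ at $L=L_\phi$. If $t\ln(1/m_dl)\ll1$, $m_*$ and $t_*$ are the bare values. The leading logarithms then sum to
\begin{equation}
\frac{1}{\tau_\phi(T=0)}=\frac{2}{\tau_S}\Big[\frac{R(L_\phi)}{R_{\rm Drude}}\Big]^2 ,
\label{R2}
\end{equation}
where $R(L)$ is the sheet resistance at the scale $L$.

The same equations apply in $d=2+\epsilon$, with $-\epsilon t$ added to $dt/d\lambda$. The metal-insulator transition lies at $\gamma_c=\sqrt{\epsilon/2}+O(\epsilon)$ and $t=2\epsilon(1+2\gamma_c)+O(\epsilon^2)$. There, by eq. (\ref{rgm}), $m_0^2L^2$ grows as $L^{y_S}/\tau_S$ with $y_S=2+t(1+3\gamma_c)$. Hence
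\begin{equation}
L_\phi\propto\tau_S^{1/y_S},\qquad
y_S=2+2\epsilon+5\sqrt2\,\epsilon^{3/2}+O(\epsilon^2).
\label{yS}
\end{equation}
The correlation length exponent is $\nu\simeq1/\epsilon$, so the crossover exponent is $\nu y_S=2\nu+2+O(\sqrt\epsilon)$. For a uniform orbital field it is $2\nu$. Wegner found $2\nu+3$ for magnetic impurities at the non-interacting transition without spin-orbit scattering \cite{weg}. Our exponent is its counterpart for the spin-orbit class with Coulomb interaction, in which the anomalous part is due entirely to the interaction.

In 1-D, $g$ is the length of wire whose resistance is $h/e^2$. We take $F_\rho$ constant. This is appropriate near a gate; otherwise it replaces the slow logarithm in $v_q$ by an average, as in ref. \cite{kas}. The integral in eq. (\ref{J}) is now elementary (Appendix A):
\begin{equation}
J=\frac{K}{2m'}\ln(1+F)+2m\artanh\frac{m}{m'+m''}
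+\frac{FK-2m^2}{c}\artanh\frac{c}{(1+F)m'+m''},
\label{J1}
\end{equation}
with $c^2=m^2-FK+F^2m'^2$. In the Coulomb channel $M=um$, and eq. (\ref{J}) gives directly $J=m\ln(1+F_\rho)$. Thus
\begin{equation}
\frac{1}{L_\phi}=\sqrt{\frac{2}{D\tau_S}}+\frac1g\Big[\ln(1+F_\rho)+4\gamma_c+\frac{2}{h_0}+\frac{\zeta}{h_1}+\Theta\Big],
\label{wire}
\end{equation}
where
\begin{equation}
\Theta=6\artanh\frac{1}{h_0+h_1}-\frac{2}{h_0}\ln(1+F_\sigma)
-\frac{6+4F_\sigma}{k}\artanh\frac{k}{(1+F_\sigma)h_0+h_1}
\label{theta}
\end{equation}
and $k^2=1+\frac43F_\sigma+rF_\sigma^2$.

To find the sign of $\Theta$, we write it as
\begin{equation}
\Theta=\int_0^1\frac{F_\sigma\,du}{1+F_\sigma u}\Big[\frac{3u-2}{h(u)}-\frac{2}{h_0}\Big].
\end{equation}
Because $h^2=(u-\frac23)^2+r-\frac49$, the bracket increases with $u$. Its largest value is $1/h_1-2/h_0$, which is negative for $r>4/9$. So $\Theta\ge0$ for $-1<F_\sigma\le0$, and every term in eq. (\ref{wire}) shortens $L_\phi$.

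For strong spin-orbit scattering the last three terms vanish as $\sqrt{\tau_{so}/\tau_S}$. What remains is independent of the magnetic impurity concentration. For pure magnetic scattering with $F_\sigma=\gamma_c=0$, the case treated in ref. \cite{kas}, we find
\begin{align}
L_0^{-1}&=\sqrt{\frac{2}{D\tau_S}}+\frac{\ln(1+F_\rho)+\sqrt6+\sqrt3\,\zeta}{g},\\
L_1^{-1}&=\sqrt{\frac{2}{3D\tau_S}}+\frac{\ln(1+F_\rho)+\sqrt2+\zeta/\sqrt3}{g}.
\end{align}
The Coulomb logarithm collects frequencies from $Dm_0^2/F_\rho$ up to $Dm_0^2$. These must exceed the localization scale $D/g^2$, so the expansion requires $m_0g\gg\sqrt{1+F_\rho}$. The wire formulas cannot be continued to $\tau_S=\infty$.

In 3-D the constant omitted from $G$ renormalizes $\tau_S$ by a cutoff-dependent factor. With this factor included in $m_0$, eq. (\ref{main}) gives
\begin{equation}
\frac{1}{L_\phi^2}=m_0^2-\frac{m_0^3}{2\pi g}\bigg\{1+\frac{16}{3}\gamma_c+4h_0+2\zeta h_1
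+\int_0^1\frac{F_\sigma\,du}{1+F_\sigma u}\big[(6u-4)h-4h_0\big]\bigg\}.
\label{3d}
\end{equation}
At fixed $\tau_S/\tau_{so}$ the saturated rate thus contains a non-analytic term $\propto\tau_S^{-3/2}$, with a cutoff-independent coefficient.

In all three dimensions the shift is independent of $T$ as $T\to0$, and so exceeds the corrections of ref. \cite{kas} at low enough temperature. It comes from virtual processes, and it changes the cut-off which the impurities already provide. It is not a dephasing by zero-point fluctuations. For pure spin-orbit scattering it vanishes identically (Appendix B), in line with refs. \cite{kas,aag}.

Our results are statements about the pole in eq. (\ref{pole}), and their relation to a transport measurement needs a comment. The cooperon in the weak localization correction has the same self-energy. It also has vertex terms, in which the interaction joins the two electron lines and transfers frequency. At a distance $L$ only frequencies $\omega\lesssim D/(LL_\phi)$ propagate. By power counting the vertex is no more singular than $\omega^{-1/2}$, up to logarithms. Its relative effect then grows at most as $L^{1/2}$, whereas a shift of the pole gives a term linear in $L$. On the basis of this estimate, which is not a full calculation, we identify $L_\phi$ with the asymptotic decay length of the $h/2e$ oscillations in rings and cylinders. A fit to the magnetoresistance also contains corrections to the line shape of relative order $1/g$, which we have not computed. In films these should not affect the leading logarithms.

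In wires the relative shift is the resistance of a length $L_\phi$, in units of $h/e^2$, times the bracket in eq. (\ref{wire}). It is small in low-resistance noble metal wires such as those of ref. \cite{pie}. The best test is a resistive film with strong spin-orbit scattering. There eq. (\ref{R2}) predicts a correction of order one once quantum effects have changed the resistance appreciably. The impurity spins must be frozen, since Kondo screening \cite{macr} and spin relaxation lie outside our model.

In summary, we have shown that the magnetic scattering rate alone does not fix the saturation value of the dephasing rate. We obtained the corrections of first order in $1/g$ for both cooperons, in any dimension and for any strength of the particle-hole interactions. They add a constant to $1/L_\phi$ in wires. For strong spin-orbit scattering they multiply the rate by the squared resistance ratio in films, and they change the dependence on $\tau_S$ at the metal-insulator transition.

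\vspace{.5cm}
\centerline{\bf APPENDIX A}
\vspace{.4cm}

We generate the diagrams from the replica sigma model \cite{elk,fin}. The matrix $Q$ acts on replica, Matsubara, spin ($\sigma_j$) and particle-hole ($\hat\tau_r$) indices. It obeys $Q^2=1$ and $\bar Q=Q$, where $\bar A=\hat\tau_1\sigma_2A^T\sigma_2\hat\tau_1$. The action is
\begin{equation}
S=\frac{\pi N_F}{8}\int d^dr\,\Tr\Big[D(\nabla Q)^2-4(\varepsilon+\Phi)Q
-\sum_{a=1}^3\Big(\frac{(\hat\tau_3\sigma_aQ)^2}{3\tau_S}+\frac{(\sigma_aQ)^2}{3\tau_{so}}\Big)\Big]+S_\Phi .
\label{S}
\end{equation}
The field $\Phi$ is diagonal in the replicas. Its particle-hole blocks are
\begin{equation}
\Phi_{\varepsilon\varepsilon'}=
\begin{pmatrix}\varphi_j(\varepsilon-\varepsilon')\sigma_j&\Delta(\varepsilon+\varepsilon')\\
\Delta^*(\varepsilon+\varepsilon')&\varphi_j(\varepsilon'-\varepsilon)\bar\sigma_j\end{pmatrix}
+i\delta_{\varepsilon\varepsilon'}\,b_a\hat\tau_3\sigma_a ,
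\end{equation}
with $j=0,\dots,3$ summed over. Each replica has its own $\varphi_j$ and $\Delta$, with action
\begin{equation}
S_\Phi=\frac{N_F}{T}\sum_\omega\int d^dr\Big[\sum_j\big(1+F_j^{-1}\big)|\varphi_j|^2-\frac{|\Delta|^2}{\gamma_c}\Big],
\end{equation}
where $F_0=F_\rho$ and $F_{1,2,3}=F_\sigma$.

We set $Q=W+\Lambda\sqrt{1-W^2}$, with $\Lambda={\rm sgn}\,\varepsilon$ and $\{W,\Lambda\}=0$, and define
\begin{equation}
{\cal L}A=-D\nabla^2A+\{|\varepsilon|,A\}
+\sum_a\Big[\frac{A-\hat\tau_3\sigma_aA\,\hat\tau_3\sigma_a}{3\tau_S}+\frac{A-\sigma_aA\,\sigma_a}{3\tau_{so}}\Big].
\end{equation}
Up to a constant, the part of eq. (\ref{S}) without $\Phi$ is $(\pi N_F/8)\int\Tr\,(Q-\Lambda){\cal L}(Q-\Lambda)$. To the order needed at one loop,
\begin{equation}
S=\frac{\pi N_F}{8}\int d^dr\,\Tr\Big[W{\cal L}W+\tfrac14W^2{\cal L}W^2-4\Phi W+2\Phi\Lambda W^2\Big]+S_\Phi .
\label{S4}
\end{equation}
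We use dimensional regularization, in which the Jacobian is unity. As an infrared regulator we add $D\eta^2$ to ${\cal L}$, and let $\eta\to0$ after going to the pole. Terms of order $\eta^2G(\eta)$ vanish in this limit and are dropped.

The sixteen matrices $\Gamma_\kappa=\hat\tau_r\sigma_j$ diagonalize ${\cal L}$, with the gaps $m_\kappa$ of eq. (\ref{gaps}). Diffusons have $r=0,3$ and cooperons $r=1,2$. We have $\bar\Gamma_\kappa=s_\kappa\Gamma_\kappa$, where $s_\kappa$ contains a factor $-1$ if $r=3$ and a factor $-1$ if $j\ne0$. Write $W=\sum_\kappa W^\kappa\Gamma_\kappa$, and let numerical indices stand for replica and frequency. The free propagator is
\begin{equation}
\langle W^\kappa_{12}W^\kappa_{34}\rangle=\frac{1}{2\pi N_F}\,
\frac{\delta_{14}\delta_{23}+s_\kappa\delta_{13}\delta_{24}}{D(q^2+m_\kappa^2)+|\varepsilon_1|+|\varepsilon_2|}.
\label{prop}
\end{equation}
The term $\Phi W$ is removed by the shift $W\to W+2{\cal L}^{-1}\Phi_\perp$, where $\Phi_\perp$ is the part of $\Phi$ which anticommutes with $\Lambda$. The shift replaces $1+F_j^{-1}$ in $S_\Phi$ by $1+F_j^{-1}-|\omega|/(x+|\omega|)$. Hence $\langle|\varphi_j|^2\rangle=TV$, with $V$ given by eq. (\ref{V}). To first order, $\langle|\Delta|^2\rangle=-T\gamma_c/N_F$, which is the same expression linearized in $F$ at $F=-2\gamma_c$.

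Now let $W=B+w$. The external mode $B\propto\Gamma_e$ has momentum $p$. It joins a line with $\varepsilon_1=0^+$ to a line with $\varepsilon_2=0^-$ in a different replica. The quartic term in eq. (\ref{S4}) contains
\begin{equation}
\tfrac14\Tr\big[\{B,w\}{\cal L}\{B,w\}+2B^2{\cal L}w^2\big].
\label{quart}
\end{equation}
Tadpoles of $\Phi$ vanish by spin isotropy and particle-hole symmetry. Three contributions remain.

(i) We contract $w$ with eq. (\ref{prop}). Terms with adjacent $w$'s contain a free replica sum and vanish. The two terms of the form $\Tr Bw{\cal L}Bw$ survive through the second pairing in eq. (\ref{prop}). Let $e\kappa$ label the product $\Gamma_e\Gamma_\kappa$. We have $\Gamma_e\Gamma_\kappa=\pm\Gamma_\kappa\Gamma_e$, and $s_{e\kappa}=\pm s_es_\kappa$ with the same sign. Therefore
\begin{equation}
\Sigma^{(i)}=\frac1g\sum_\kappa s_{e\kappa}\int\frac{d^dq}{(2\pi)^d}\frac{({\bf p}+{\bf q})^2+m_{e\kappa}^2}{q^2+m_\kappa^2}
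=\frac1g\sum_\kappa s_{e\kappa}\big(p^2+m_{e\kappa}^2-m_\kappa^2\big)G(m_\kappa).
\label{si}
\end{equation}
If $B$ is a cooperon, the cooperons $\kappa$ cancel in pairs. The diffusons give, for the singlet and the triplet,
\begin{align}
\Sigma_0^{(i)}&=\frac2g\big[(p^2+m_0^2)G(\eta)-3(p^2+m_1^2-m_d^2)G(m_d)\big],\\
\Sigma_1^{(i)}&=\frac2g\big[-(p^2+m_1^2)G(\eta)-(p^2+2m_1^2-m_0^2-m_d^2)G(m_d)\big].
\end{align}
At the poles the terms with $G(\eta)$ drop out. Since $m_0^2-m_1^2+m_d^2=\frac43m_0^2$, we obtain the terms with $4G(m_d)$ in eqs. (\ref{L0}) and (\ref{L1}).

(ii) The static field commutes with $\Lambda$, and adds $ib_a[\hat\tau_3\sigma_a,W_{12}]$ to ${\cal L}W_{12}$. It connects the singlet cooperon with the triplet component $a$, with an amplitude of modulus $2b_a$. In second order, using eq. (\ref{bb}),
\begin{equation}
\Sigma_0^{(ii)}=\frac{4\zeta}{g}\,m_0^2\,G(m_1),\qquad
\Sigma_1^{(ii)}=\frac{4\zeta}{3g}\,m_0^2\,G(m_0).
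\end{equation}

(iii) Both ends of an interaction line must lie on the same electron line, because the replicas differ. The intermediate mode is the product of $\Gamma_e$ and the matrix in $\Phi$. Its gap is $m''$, and we set $y=D[({\bf p}+{\bf q})^2+m''^2]$. The field $\varphi_0$ leaves the cooperon unchanged. The field $\varphi_a$ interchanges the singlet and the triplet $a$, and maps the other two triplets onto each other. The field $\Delta$ has $m'=m_0$, and turns a cooperon into the diffuson of the same spin. These rules fix the arguments of $J$ in eqs. (\ref{L0}) and (\ref{L1}).

Let $\omega>0$ be the modulus of the intermediate frequency. If this frequency has the same sign as that of the line, the cubic vertex acts. It amounts to $\varepsilon\to\varepsilon+\Phi$ in ${\cal L}$, and gives $-V/(y+\omega)$ in second order.

If the sign is opposite, eq. (\ref{quart}) acts with $w=2{\cal L}^{-1}\Phi_\perp$, so that $\langle w_{13}w_{31}\rangle=4TV/(x+\omega)^2$. The term $B^2{\cal L}w^2$ is proportional to the external frequency and vanishes. In $\frac12\Tr Bw{\cal L}wB$ the operator ${\cal L}$ equals $y+\omega$. Comparing with $\Tr B{\cal L}B=2\,{\rm tr}\,B_{21}{\cal L}B_{12}$, we get $V(y+\omega)/(x+\omega)^2$.

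Adding the two lines, each channel contributes
\begin{equation}
D\Sigma^{(iii)}=2\int_0^\infty\frac{d\omega}{2\pi}\int\frac{d^dq}{(2\pi)^d}\,V(q,\omega)
\Big[\frac{y+\omega}{(x+\omega)^2}-\frac{1}{y+\omega}\Big].
\end{equation}
With eq. (\ref{V}) the integrand becomes
\begin{equation}
\frac{F}{2N_F}\,\frac{y-x}{(1+F)x+\omega}\Big[\frac{1}{x+\omega}+\frac{1}{y+\omega}\Big].
\end{equation}
The frequency integrals follow from the identity
\begin{equation}
\int_0^\infty\frac{d\omega}{[(1+F)x+\omega](y+\omega)}=\int_0^1\frac{du}{(1+Fu)\,[(1-u)x+uy]},
\end{equation}
in which both sides equal $\ln[(1+F)x/y]/[(1+F)x-y]$. Thus
\begin{equation}
\Sigma^{(iii)}=\frac2g\int_0^1\frac{F\,du}{1+Fu}\int\frac{d^dq}{(2\pi)^d}\,(y-x)\Big[\frac1x+\frac{1}{(1-u)x+uy}\Big].
\end{equation}
In the second term we shift ${\bf q}\to{\bf q}-u{\bf p}$. The denominator becomes $D(q^2+M^2)$, with $M^2=(1-u)m'^2+um''^2+u(1-u)p^2$. The even part of the numerator becomes $D\,dM^2/du$. In the first term the numerator is the same derivative at $u=0$.

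Putting $p^2=-m^2$ gives $\Sigma^{(iii)}=2J/g$, with $J$ as in eq. (\ref{J}). This continuation meets no singularity, because $M^2\ge0$ on $0\le u\le1$ whenever $m\le m'+m''$. By eq. (\ref{gaps}), $m_1\le m_d$ and $m_0\le m_d+m_1$, so the condition holds for every term. This completes the derivation of eqs. (\ref{L0}) and (\ref{L1}).

For eq. (\ref{J1}) we use $F(K+2um^2)/(1+Fu)=2m^2+(FK-2m^2)/(1+Fu)$ and
\begin{equation}
\int_0^1\frac{du}{M}=\frac2m\artanh\frac{m}{m'+m''}.
\end{equation}
The substitution $u=(1-z)/(1+Fz)$ brings $\int_0^1du/[(1+Fu)M]$ to the same form, with $m\to c$ and $m'\to(1+F)m'$.

Finally, when the triplet modes are frozen $Q$ is a spin scalar, and the magnetic term in eq. (\ref{S}) is proportional to $\Tr(\hat\tau_3Q\hat\tau_3Q)$. The only other operator quadratic in $\hat\tau_3$, with no gradient or frequency factor, is $(\Tr\hat\tau_3Q)^2$. It vanishes because $\bar Q=Q$ while $\hat\tau_3$ is odd under the same operation. The magnetic term is therefore renormalized multiplicatively, as used in eq. (\ref{rgm}).

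\vspace{.5cm}
\centerline{\bf APPENDIX B}
\vspace{.4cm}

Here we treat pure spin-orbit scattering, and check the self-energy against known results.

For $\tau_S^{-1}=0$ we have $m_0=0$ and $m_1=m_d$. Every $J$ in eq. (\ref{L0}) then has $m=0$ and $m''=m'$, so that $K=0$ and $J=0$. The remaining terms carry the factor $m_0^2$. Hence $L_\phi^{-2}=0$ at this order, for any $F_\rho$, $F_\sigma$ and $\tau_{so}$. This confirms the symmetry argument of ref. \cite{kas}, and extends it to the triplet and Cooper interactions.

Next let $B$ be the singlet diffuson. Again $m''=m'$ in every channel, and no gap appears. Eq. (\ref{si}) gives $\delta g=2[G(m_0)-3G(m_1)]$, the weak localization correction of ref. \cite{hln}. In 2-D, with $\lambda=\ln(L/l)$, the logarithmic part of the interaction term is
\begin{equation}
\Sigma^{(iii)}=p^2\,t\lambda\sum\big[\ln(1+F)-f(F)\big],
\end{equation}
summed over the channels. The terms $\ln(1+F)$ are the inverse square of the density of states factor $1-\frac12\langle w^2\rangle$. The rest renormalizes the conductivity, and without spin disorder gives
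\begin{equation}
\frac{dt}{d\lambda}=t^2\big[1+f(F_\rho)+3f(F_\sigma)-\gamma_c\big].
\end{equation}
This agrees with eq. (18) of ref. \cite{bgm}, and checks the sign and normalization of all three channels.

Lastly, switch off the interactions and take point impurities, $\zeta=1$. Eq. (\ref{main}) gives $d\ln m_0^2/d\lambda=3t$. The non-interacting transition lies at $t=\epsilon$, so the crossover exponent is $\nu(2+3\epsilon)=2\nu+3$. This is Wegner's result \cite{weg}.

\end{document}
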